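\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}{\noindent Proof: }{\hfill$\Box$\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\El}{E_{\rm lin}}
\newcommand{\Ei}{E_{\rm int}}
\newcommand{\vep}{\varepsilon}

\title{Sharp energy bounds for the normalized gradient flow of
multi-component Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The normalized gradient flow (NGF) diminishes the energy of a
multi-component Bose-Einstein condensate (BEC). We determine the level
that the energy is guaranteed to reach, and bound the time this takes,
for both miscible and immiscible mixtures. The level depends on the
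Cauchy-Schwarz constant $\kappa$ of the interaction matrix on the
nonnegative orthant, which equals $1$ exactly for positive semidefinite
matrices. For harmonic traps with smallest frequency $1$ and the usual
Gaussian initial data we prove
\[
 E(t)\le \max\{\kappa^2,\,1+1/t\}\,E_g ,
\]
where $E_g$ is the ground state energy, for all particle numbers and any
number of components. In a general trap, every nonnegative stationary
state exceeds $E_g$ by at most $\kappa^2-1$ times its interaction energy.
This constant is optimal for each matrix and each choice of masses, even
among local minimizers. The backward Euler finite difference (BEFD)
scheme is shown to diminish the nonlinear energy and to obey the same
limiting bound under an explicit step condition. A relaxed BEFD scheme
does so for every time step. With adaptive steps it reaches
$(1+\vep)\kappa^2E_g$ in $O(1/\vep)$ iterations, up to a logarithmic
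factor, independently of spectral gaps and of the total particle number.
\end{abstract}

\section{Introduction}

Mixtures of condensates have been available in the laboratory since the
experiments with two hyperfine states of $^{87}$Rb \cite{Myatt,Hall}. At
very low temperature their ground states minimize a vector
Gross-Pitaevskii energy, with one mass constraint for each component. If
the interaction matrix $G$ is positive semidefinite, the mixture is called
miscible, and the energy is convex in the densities \cite{LSY,BC}.
Otherwise the components tend to separate and convexity is lost. The
mixture in \cite{Hall} is of the second kind.

For computing these ground states, Bao \cite{Bao} extended the normalized
gradient flow (NGF) of Bao and Du \cite{BD} to $M$ components. He proved
that it conserves the masses and diminishes the energy for repulsive
interactions, and he obtained energy diminishing of its backward Euler
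finite difference (BEFD) discretization in the linear case. He then took
the limit of the flow from nonnegative data as the ground state, also for
immiscible mixtures. Monotonicity of the energy, however, does not tell
us where the flow stops or how long it must run.

Much has been proved since. For one component, Faou and J\'ez\'equel
\cite{FJ} and Henning \cite{Hen} obtained local convergence rates;
Henning and Peterseim \cite{HP} and Zhang \cite{Zh} proved global and
exponential convergence of Sobolev gradient methods; and Antonelli et
al.\ \cite{ACS} studied the continuous flow. For several components and
positive definite $G$, Altmann et al.\ \cite{AHPS} proved convergence of
an energy-adaptive gradient method to the ground state, with a local
linear rate, and Li and Zhang \cite{LZ} did the same for a Davis-Yin
splitting. Huang and Yang \cite{HY} treated a Newton-Noda iteration when
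the nonnegative stationary state is unique. Feng et al.\ \cite{FLT}
considered the semi-implicit flow for two components with a Josephson
junction and one total mass constraint. They allow indefinite $G$ and
prove, for small steps, energy dissipation, convergence to a stationary
state and a local rate. To our knowledge, no earlier result bounds the
energy error of the NGF when nonnegative stationary states other than
ground states exist. In the miscible case the known linear rates are
eventually faster than $1/t$, but they are local or involve constants,
such as spectral gaps, that depend on the problem.

Here we give bounds which hold from the start of the flow and in both
regimes. With the constant $\kappa=\kappa(G)\ge1$ of (\ref{kappa}), the
results are as follows.
\begin{enumerate}
\item[(i)] The NGF from any nonnegative data ends at an energy at most
$\kappa^2E_g$. At time $t$ the excess over this level is at most a
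relative entropy divided by $t$ (Theorem \ref{tflow}). For the traps and
initial data of \cite{Bao} this becomes
$E(t)\le\max\{\kappa^2,1+1/t\}E_g$ (Theorem \ref{tgauss}).
\item[(ii)] The constant $\kappa^2$ is sharp (Theorem \ref{tsharp}). In
particular, the NGF finds $E_g$ for all traps and all nonnegative data if
and only if $G$ is positive semidefinite.
\item[(iii)] Corresponding bounds hold for the nonlinear BEFD scheme
under an explicit step condition (Theorem \ref{tbefd}), and for a relaxed
scheme without any step condition (Theorem \ref{trelax}).
\end{enumerate}

Several ideas are borrowed. We view the components as players in a game,
bound their regret, and turn this into a bound on the total energy. This
is the pattern of Roughgarden's smoothness argument for the price of
anarchy \cite{Rou}. Bounding regret by relative entropy is classical for
replicator dynamics and mirror descent, which are gradient flows in the
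square root of a density; see \cite{HSV,Chi}. The kinetic energy is
handled by Picone's inequality. Relaxation of densities is used for
Hartree-Fock equations by Canc\`es and Le Bris \cite{CL}, and our local
minimizers are obtained by the method of Kohn and Sternberg \cite{KS}.

Section \ref{s2} introduces the energy and the constant $\kappa$. Section
\ref{s3} treats the continuous flow and section \ref{s4} its
discretization. Section \ref{s5} draws conclusions. We write
$\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the $L^2$ inner product and norm,
and $u^2=(u_1^2,\dots,u_M^2)^T$. Inequalities between vectors are
componentwise, and $\ip{v}{Lv}$ denotes the quadratic form of $L$.

\section{The vector Gross-Pitaevskii energy}\label{s2}

\subsection{Dimensionless energy and stationary states}

Let $d\le3$, and let $m_j>0$, with $\sum_jm_j=1$, be the fraction of
particles in component $j$. In terms of the functions $\phi_j$ and
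coefficients $\beta_{jl}$ of \cite{Bao}, put $u_j=\sqrt{m_j}\,\phi_j$ and
$g_{jl}=\beta_{jl}/m_l$. Then $G=(g_{jl})$ is symmetric and proportional
to the total particle number. The energy of \cite{Bao} is $E=\El+\Ei$,
where
\[
 \El(u)=\sum_{j=1}^M\ip{u_j}{H_ju_j},\qquad H_j=-\tfrac12\Delta+V_j,\qquad
 \Ei(u)=\frac12\int_{\R^d}(u^2)^TGu^2\,dx .
\]
We make two assumptions.
\begin{enumerate}
\item[(A1)] Each $V_j$ is continuous and nonnegative, and
$V_j(x)\to\infty$ as $|x|\to\infty$.
\item[(A2)] $G$ is positive semidefinite or strictly copositive. The
latter means $p^TGp>0$ for all $p\ge0$, $p\ne0$.
\end{enumerate}
Assumption (A2) includes all repulsive interactions with $g_{jj}>0$, and
it allows some attraction between different components. Let
\[
 X=\Big\{u\in H^1(\R^d;\R^M):\ \El(u)<\infty\Big\},\qquad
 S=\big\{u\in X:\ \|u_j\|^2=m_j\ \hbox{for all }j\big\},
\]
and $S_+=\{u\in S:u\ge0\}$. With its natural norm, $X$ embeds
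continuously in $L^6$ and compactly in $L^2\cap L^4$. Since also
$E(|u|)=E(u)$, the minimum $E_g=\min_SE$ is attained at some
$u_g\in S_+$. Set
\[
 W_j(u)=(Gu^2)_j,\qquad L_j(u)=H_j+W_j(u),\qquad
 \mu_j(u)=\frac{\ip{u_j}{L_j(u)u_j}}{\|u_j\|^2}.
\]
We call $u\in S$ stationary if $L_j(u)u_j=\mu_j(u)u_j$ for all $j$. On
$S$ we have
\begin{equation}\label{mu}
 \sum_jm_j\mu_j(u)=E(u)+\Ei(u).
\end{equation}

\subsection{The immiscibility constant}

For $p\ge0$ write $|p|_G=(p^TGp)^{1/2}$. Define $\kappa$ as the smallest
number $\ge1$ such that
\begin{equation}\label{kappa}
 p^TGq\le\kappa\,|p|_G\,|q|_G\qquad\hbox{for all }p,q\ge0 .
\end{equation}
It is finite under (A2), by the Cauchy-Schwarz inequality or by
compactness. It is unchanged when $G$ is replaced by $PGP$ with $P$
positive and diagonal, so it does not depend on the particle numbers.

\begin{lemma}\label{lkappa}
(i) For $p,q\ge0$,
\[
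 -(p-q)^TG(p-q)\le(\kappa^2-1)\min\{|p|_G^2,|q|_G^2\}.
\]
(ii) $\kappa=1$ if and only if $G$ is positive semidefinite.

\noindent(iii) If $g_{jj}=1$ and $g_{jl}=s\ge1$ for $j\ne l$, with
$M\ge2$, then $\kappa=s$. For $M=2$ and $g_{11},g_{22}>0$ one has
$\kappa=\max\{1,g_{12}/\sqrt{g_{11}g_{22}}\}$.
\end{lemma}

\begin{pf}
With $a=|p|_G$ and $b=|q|_G$, the left side in (i) is at most
$2\kappa ab-a^2-b^2=(\kappa^2-1)a^2-(\kappa a-b)^2$, and $a,b$ may be
interchanged. Every vector has the form $p-q$, so $\kappa=1$ implies that
$G$ is positive semidefinite. The converse is the Cauchy-Schwarz
inequality. In (iii) we have $|p|_G\ge\sum_jp_j$ and
$p^TGq\le s\sum_jp_j\sum_lq_l$, with equality for two different
coordinate vectors. The formula for $M=2$ follows from this and (ii) by
scaling.
\end{pf}

For $u,\psi\in S$ we define the regret $R$, and expand it:
\begin{align}
 R(u,\psi)&=\sum_j\big[\ip{u_j}{L_j(u)u_j}-\ip{\psi_j}{L_j(u)\psi_j}\big]
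 \nonumber\\
 &=E(u)-E(\psi)+\frac12\int(u^2-\psi^2)^TG(u^2-\psi^2)\,dx .\label{R}
\end{align}
Lemma \ref{lkappa}(i) then gives
\begin{equation}\label{smooth}
 E(u)-E(\psi)\le R(u,\psi)+(\kappa^2-1)\min\{\Ei(u),\Ei(\psi)\}.
\end{equation}
In particular,
\begin{equation}\label{smooth2}
 E(u)\le E_\kappa(\psi)+R(u,\psi),\qquad
 E_\kappa(\psi):=\El(\psi)+\kappa^2\Ei(\psi).
\end{equation}
Note that $E_\kappa(u_g)\le\kappa^2E_g$. For $u,\psi\in S_+$ we also use
the relative entropy
\[
 D(\psi|u)=\sum_jD_j(\psi|u),\qquad
 D_j(\psi|u)=\int\psi_j^2\ln\frac{\psi_j}{u_j}\,dx .
\]
The integrand is taken to be $0$ where $\psi_j=0$. It is at least
$\psi_j^2-\psi_ju_j$, so $D_j\in[0,\infty]$.

\section{Normalized gradient flow and ground state energy}\label{s3}

\subsection{Energy diminishing and energy bound}

In the present variables the NGF of \cite{Bao} reads
\begin{equation}\label{ngf}
 \partial_tu_j=-L_j(u)u_j+\mu_j(u)u_j,\quad j=1,\dots,M,\qquad u(0)=u^0 .
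\end{equation}

\begin{theorem}\label{tflow}
Assume (A1) and (A2), and let $u^0\in S_+$. Then (\ref{ngf}) has a unique
global solution in $C([0,\infty);X)$. It stays in $S_+$ and diminishes
the energy. Moreover:

\noindent(i) For every $\psi\in S_+$ and $t>0$,
\begin{equation}\label{main}
 E(u(t))\le\El(\psi)+\kappa^2\Ei(\psi)+\frac{D(\psi|u^0)}{t}.
\end{equation}
(ii) Every stationary state $u\in S_+$ satisfies
\begin{equation}\label{stat}
 E(u)-E(\psi)\le(\kappa^2-1)\min\{\Ei(u),\Ei(\psi)\}
 \qquad\hbox{for all }\psi\in S .
\end{equation}
(iii) The limit of $E(u(t))$ as $t\to\infty$ is the energy of a
stationary state in $S_+$. Hence it is at most $\kappa^2E_g$, even if
$D(u_g|u^0)=\infty$.
\end{theorem}

\begin{pf}
{\it Step 1: existence.} The operator ${\rm diag}(H_j)$ is self-adjoint
and nonnegative, with form domain $X$. Since $X\subset L^6$, the maps
$u\mapsto(\mu_j(u)-W_j(u))u_j$ are bounded and Lipschitz from $X$ to
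$L^2$ on a uniform neighborhood of any bounded subset of $S$. By
semilinear parabolic theory \cite[Theorems 3.3.3, 3.3.4, 3.5.2]{Henry},
there is a unique local solution. It is continuous in $X$, is $C^1$ in
$X$ for $t>0$, and can be continued while it remains in a bounded subset
of $S$. As in \cite{Bao}, testing with $u_j$ and $\partial_tu_j$ gives
\begin{equation}\label{diss}
 \frac{d}{dt}\|u_j\|^2=0,\qquad
 \frac{d}{dt}E(u)=-2\sum_j\|\partial_tu_j\|^2 .
\end{equation}
Since $\Ei\ge0$, the solution is bounded in $X$ and therefore global.

In particular $\mu_j$ and $\|W_j\|$ are bounded in time. For
$z=\max\{-u_j,0\}$, the Gagliardo-Nirenberg inequality gives
$\int|W_j|z^2\le\frac12\|\nabla z\|^2+C\|z\|^2$. Thus
$\frac12\frac{d}{dt}\|z\|^2=-\ip{z}{(L_j-\mu_j)z}\le C'\|z\|^2$, and
$z\equiv0$.

{\it Step 2: the regret bound.} We claim that
\begin{equation}\label{regret}
 \int_0^t\big[m_j\mu_j(u(s))-\ip{\psi_j}{L_j(u(s))\psi_j}\big]\,ds
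 \le D_j(\psi|u^0).
\end{equation}
Fix $j$ and omit it from the notation. We may assume that the right side
is finite, so that $\psi^2\ln(\psi/u^0)\in L^1$. Take a cutoff
$\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and set
$\eta=\chi(x/r)\min\{\psi,r\}$. Then $0\le\eta\le\psi$, and $\eta\to\psi$
in the form norm and a.e.\ as $r\to\infty$. Also $\eta^2\ln u^0\in L^1$,
because
$\eta^2|\ln u^0|\le\psi^2|\ln(\psi/u^0)|+\eta^2|\ln\psi|$.

For $\vep>0$ we have Picone's inequality
\begin{equation}\label{picone}
 \nabla u\cdot\nabla\frac{\eta^2}{u+\vep}
 =|\nabla\eta|^2-\Big|\nabla\eta-\frac{\eta\nabla u}{u+\vep}\Big|^2
 \le|\nabla\eta|^2 .
\end{equation}
Testing (\ref{ngf}) with $\eta^2/(u+\vep)$ and integrating in time, we
obtain
\[
 \int\eta^2\ln\frac{u(t)+\vep}{u^0+\vep}\,dx\ge
 -\int_0^t\!\!\int\Big[\frac12|\nabla\eta|^2
 +(V+W-\mu)\,\eta^2\frac{u}{u+\vep}\Big]dx\,ds .
\]
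The right side is bounded uniformly in $\vep$. Monotone convergence
therefore gives $\int\eta^2\ln u(t)>-\infty$. So, for every $t$, we have
$u(t)>0$ a.e.\ on $\{\eta>0\}$. We can now let $\vep\to0$ on the right by
dominated convergence:
\begin{align*}
 \int_0^t\big[\mu\|\eta\|^2-\ip{\eta}{L\eta}\big]ds
 &\le\int\eta^2\ln\frac{u(t)}{\eta}\,dx+\int\eta^2\ln\frac{\eta}{u^0}\,dx\\
 &\le m-\|\eta\|^2+\int\eta^2\ln\frac{\psi}{u^0}\,dx .
\end{align*}
The last line uses $\ln y\le y-1$, $\ip{\eta}{u(t)}\le m$ and
$\eta\le\psi$. Letting $r\to\infty$ proves (\ref{regret}).

Summing (\ref{regret}) over $j$, and using (\ref{diss}) and
(\ref{smooth2}), we get
\[
 t\,\big[E(u(t))-E_\kappa(\psi)\big]\le\int_0^tR(u(s),\psi)\,ds
 \le D(\psi|u^0).
\]
This is (i).

{\it Step 3: stationary states.} A stationary $u\in S_+$ lies in
$H^2_{\rm loc}$ and hence is continuous. By Harnack's inequality each
$u_j$ is positive. Testing its equation with $\eta^2/u_j$, for
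$\eta\in C_c^\infty$, and using (\ref{picone}) with $\vep=0$ gives
$L_j(u)\ge\mu_j(u)$. By density, $R(u,\psi)\le0$ for all $\psi\in S$. Now
(ii) follows from (\ref{smooth}).

By (\ref{diss}) there are times $t_n\to\infty$ with
$\|\partial_tu(t_n)\|\to0$. Along a subsequence, $u(t_n)\to\bar u\in S_+$
weakly in $X$ and strongly in $L^2\cap L^4$, and
$\mu_j(u(t_n))\to\bar\mu_j$. Passing to the limit in (\ref{ngf}) gives
$L_j(\bar u)\bar u_j=\bar\mu_j\bar u_j$, so $\bar\mu_j=\mu_j(\bar u)$.
Then (\ref{mu}) shows that $E(u(t_n))\to E(\bar u)$, which proves (iii).
\end{pf}

\subsection{Harmonic traps and Gaussian initial data}

The initial data proposed in \cite{Bao} are the ground states of the
operators $H_j$. For these data the entropy in (\ref{main}) is controlled
by the energy.

\begin{theorem}\label{tgauss}
Assume (A2). Let $V_j=\frac12\sum_{i=1}^d\gamma_{j,i}^2(x_i-x_{j,i})^2$,
with arbitrary centers and $\gamma=\min_{j,i}\gamma_{j,i}>0$. Let
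$u^0\in S_+$ be given by
$u_j^0={\rm const}\cdot\exp\big(-\frac12\sum_i\gamma_{j,i}(x_i-x_{j,i})^2\big)$.
Then
\begin{equation}\label{gauss}
 E(u(t))\le\max\Big\{\kappa^2,\ 1+\frac1{\gamma t}\Big\}\,E_g,\qquad t>0 .
\end{equation}
\end{theorem}

\begin{pf}
The probability measure $d\pi=(u_j^0)^2dx/m_j$ is Gaussian, with
covariance at most $(2\gamma)^{-1}I$. The logarithmic Sobolev inequality
of Gross \cite{Gross} states that
$\int f^2\ln f^2\,d\pi\le\gamma^{-1}\int|\nabla f|^2d\pi$ whenever
$\int f^2d\pi=1$. Take $f=\psi_j/u_j^0$, and let $\lambda_j>0$ be the
lowest eigenvalue of $H_j$. Integration by parts gives
$\ip{\psi_j}{(H_j-\lambda_j)\psi_j}=\frac{m_j}2\int|\nabla f|^2d\pi$.
Hence $D(\psi|u^0)\le\El(\psi)/\gamma$. With $\psi=u_g$, (\ref{main})
becomes
\[
 E(u(t))\le\Big(1+\frac1{\gamma t}\Big)\El(u_g)+\kappa^2\Ei(u_g),
\]
which implies (\ref{gauss}).
\end{pf}

\begin{remark}\rm
In the units of \cite{Bao}, $\gamma=1$. Every miscible mixture is
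therefore within relative energy error $\vep$ at time $1/\vep$. The
immiscible rubidium mixture of \cite[Example 3]{Bao} has
$g_{11}:g_{12}:g_{22}=1.03:1:0.97$, so $\kappa^2=1/0.9991<1.00091$. For
this mixture the flow is within $0.091\%$ of $E_g$ for all $t\ge1100$,
whatever the particle numbers and trap centers.
\end{remark}

\begin{remark}\rm
A loss does occur in the setting of Theorem \ref{tgauss}. Take $M=2$,
$m_j=\frac12$, $V_j=|x|^2/2$, $g_{jj}=N$ and $g_{12}=sN$ with $s>1$. By
scaling, the minimum of $\int(V_1\rho+\frac g2\rho^2)$ over probability
densities is $c_d\,g^{2/(d+2)}$. The flow preserves $u_1=u_2$, so
$E(u(t))\ge c_d(N(1+s)/2)^{2/(d+2)}$ for all $t$. Assigning smooth
approximations of the two halves of the minimizing density to the two
components gives $E_g\le(c_d+o(1))N^{2/(d+2)}$ as $N\to\infty$.
\end{remark}

\subsection{Sharpness}

We call $u\in S_+$ {\it trapping} if it is a local minimizer of $E$ on
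$S$ and the flow from all data in an $X$-neighborhood of $u$ in $S_+$ has
energy at least $E(u)$ for all times. A trapping state is stationary.

\begin{theorem}\label{tsharp}
Let $d\le3$ and $\vep>0$.

\noindent(i) Let $G$ be any strictly copositive matrix with $\kappa>1$,
and let the masses $m_j$ be arbitrary. There are potentials satisfying
(A1), a trapping state $u$ and a state $\psi\in S_+$ such that
\[
 E(u)-E_g\ge(\kappa^2-1-\vep)\Ei(u),\qquad
 E(u)-E(\psi)\ge(\kappa^2-1-\vep)\Ei(\psi).
\]
(ii) For every $s>1$ there are $M$, masses, a matrix $G$ with positive
entries and $\kappa=s$, and potentials satisfying (A1), for which some
trapping state has $E(u)\ge(\kappa^2-\vep)E_g$.
\end{theorem}

The potentials consist of separated wells. We use the following data.
\begin{itemize}
\item Finitely many open cubes $\Omega_i$ with disjoint closures.
\item Profiles $\chi_i$, smooth on $\overline\Omega_i$, positive in
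$\Omega_i$, and zero on the boundary and outside. We require
$\|\chi_i\|=1$ and that $U_i=\Delta\chi_i/(2\chi_i)$ extend continuously
to $\overline\Omega_i$.
\item A nonempty set $I_j$ of wells for each component, and
$O_j=\bigcup_{i\in I_j}\Omega_i$.
\item Vectors $p^i\ge0$ with $p_j^i=0$ for $i\notin I_j$ and
$\sum_ip_j^i=m_j$. The principal submatrix of $G$ on
$T_i={\rm supp}\,p^i$ must be positive definite.
\end{itemize}
Put $\bar u_j=\sum_i(p_j^i)^{1/2}\chi_i$. For $\delta>0$ define
\begin{equation}\label{wells}
 \tilde V_j=\nu_j+U_i-(Gp^i)_j\,\chi_i^2+\delta\,{\bf 1}_{j\notin T_i}
 \qquad\hbox{on }\overline\Omega_i,\quad i\in I_j,
\end{equation}
where the constants $\nu_j$ make $\tilde V_j\ge0$. Extend $\tilde V_j$ to
a bounded continuous nonnegative function on $\R^d$. For $\lambda\ge1$
let $E^\lambda$ be the energy with the potentials
$V_j=\tilde V_j+\lambda\,{\rm dist}(x,O_j)^2$, which satisfy (A1). On
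$S^\infty=\{\psi\in S_+:\psi_j\in H_0^1(O_j)\}$ this energy does not
depend on $\lambda$, and there we denote it by $E$.

The operator $K_i=-\frac12\Delta+U_i$ annihilates $\chi_i$, so it is
nonnegative on $H_0^1(\Omega_i)$ by Picone's inequality. From (\ref{R})
and (\ref{wells}) we get, for $\psi\in S^\infty$ and $z=\psi^2-\bar u^2$,
\begin{equation}\label{exact}
 E(\psi)-E(\bar u)=\sum_i\Big[\sum_j
 \ip{\psi_j}{(K_i+\delta{\bf 1}_{j\notin T_i})\psi_j}_{\Omega_i}
 +\frac12\int_{\Omega_i}z^TGz\,dx\Big].
\end{equation}

\begin{lemma}\label{lwells}
For large $\lambda$, the energy $E^\lambda$ has a trapping state
$u^\lambda$. As $\lambda\to\infty$, $u^\lambda\to\bar u$ in $L^4$ and
$E^\lambda(u^\lambda)\to E(\bar u)$.
\end{lemma}

\begin{pf}
On $\Omega_i$, positive definiteness on $T_i$ and Young's inequality give
\[
 z^TGz\ge c\sum_{j\in T_i}z_j^2-C\sum_{j\notin T_i}\psi_j^4
\]
with $c>0$. The form $K_i+\delta$ is coercive on $H_0^1(\Omega_i)$, so it
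controls $\|\psi_j\|_{L^4(\Omega_i)}^2$. For $j\notin T_i$ we have
$\|\psi_j\|_{L^4(\Omega_i)}\le\|\psi-\bar u\|_{L^4}$. The negative
quartic terms in (\ref{exact}) are therefore absorbed on
$B=\{\psi\in S_+:\|\psi-\bar u\|_{L^4}\le r\}$ if $r$ is small. It
follows that $\bar u$ is the only minimizer of $E$ on $B\cap S^\infty$.

Let $u^\lambda$ be any minimizer of $E^\lambda$ on $B$; one exists by the
compact embedding. Then $E^\lambda(u^\lambda)\le E(\bar u)$. So
$u^\lambda$ is bounded in $X$, and
$\int{\rm dist}(x,O_j)^2(u_j^\lambda)^2=O(1/\lambda)$. Every weak limit
point lies in $B\cap S^\infty$. By lower semicontinuity its energy is at
most $E(\bar u)$, so it equals $\bar u$. This proves both convergence
statements.

For large $\lambda$, no minimizer therefore lies on the sphere
$\|\psi-\bar u\|_{L^4}=r$. By compactness, the infimum of $E^\lambda$
over the points of $B$ on this sphere exceeds $E^\lambda(u^\lambda)$. The
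flow from data near $u^\lambda$ diminishes the energy and stays in $S_+$,
so it never leaves $B$. Finally, replacing $\psi$ by $|\psi|$ preserves
the energy and does not increase the distance to $\bar u$. Hence
$u^\lambda$ is also a local minimizer on $S$.
\end{pf}

\noindent Proof of Theorem \ref{tsharp}: By Lemma \ref{lwells}, and
because $E_g\le E(\psi)$ for $\psi\in S^\infty$, it is enough to compare
$\bar u$ with suitable states in $S^\infty$.

(i) Choose $q$ from a pair of nonzero vectors that gives equality in
(\ref{kappa}). Let $p$ minimize $\frac12|p|_G^2-p^TGq$ over $p\ge0$, with
support $T$ as small as possible. Minimizing along rays shows that
\[
 |p|_G=\kappa|q|_G,\qquad p^TGq=|p|_G^2 .
\]
By minimality the submatrix of $G$ on $T$ is positive semidefinite. If it
had a null vector, we could move $p$ along that vector to a minimizer
with smaller support. So it is positive definite. Multiply $p$ and $q$ by
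a common factor so that $p_j<m_j$ and $\kappa^2q_j<m_j$ for all $j$.

Take cubes $\Omega_0,\dots,\Omega_M$, with their first Dirichlet
eigenfunctions as $\chi_i$. Let $I_j=\{0,j\}$, $p^0=p$ and
$p^j=(m_j-p_j)e_j$, where $e_j$ is the $j$th coordinate vector. For
$\theta\in\{1,\kappa^2\}$ put
\[
 \psi_j^\theta=(\theta q_j)^{1/2}\chi_0+(m_j-\theta q_j)^{1/2}\chi_j .
\]
Keep $\Omega_0$ fixed and write $a=\int\chi_0^4$. Let $\delta\to0$ and
let the other cubes grow, so that $\int\chi_j^4\to0$ for $j\ge1$. Then
(\ref{exact}) gives
\[
 E(\bar u)-E(\psi^\theta)\to-\frac a2(p-\theta q)^TG(p-\theta q)
 =\frac a2(\kappa^2-1)\times
 \begin{cases}|q|_G^2,&\theta=1,\\ |p|_G^2,&\theta=\kappa^2.\end{cases}
\]
At the same time $\Ei(\psi^1)\to\frac a2|q|_G^2$ and
$\Ei(\bar u)\to\frac a2|p|_G^2$. Both inequalities follow.

(ii) Let $g_{jj}=N$ and $g_{jl}=sN$ for $j\ne l$, so that $\kappa=s$. On
the unit cube let $\chi$ be the normalized multiple of
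$\tanh(K\prod_i\sin\pi x_i)$. Direct differentiation shows that
$\Delta\chi/\chi$ is continuous up to the boundary. Both $a=\int\chi^4$
and $b=\max\chi^2$ tend to $1$ as $K\to\infty$.

For $i=1,\dots,M$ let $\Omega_i$ have volume $s^{2i}$, and let $\chi_i$
be the rescaled copy of $\chi$. Put
\[
 m_j=\frac{s^j}{Z},\quad Z=\sum_{l=1}^Ms^l,\qquad p^i=m_ie_i,\qquad
 I_j=\{j,j+1\}\ (j<M),\quad I_M=\{M\}.
\]
For $i\in I_j$ we have $(Gp^i)_j\chi_i^2\le Nbs^{-j}/Z$. We may thus take
$\delta=1$ and $\nu_j=Nbs^{-j}/Z+C$, where $C=\max_i\sup|U_i|$ does not
depend on $N$. Let $\psi_j=\sqrt{m_j}\,\chi_{j+1}$ for $j<M$, and
$\psi_M=\sqrt{m_M}\,\chi_M$. With $N'=N/Z^2$ we compute
\begin{gather*}
 E(\bar u)=MN'\Big(b-\frac a2\Big)+C,\qquad
 \El(\psi)\le MN'(b-a)+C+1,\\
 \Ei(\psi)=\frac{aN'}{2}\Big(\frac{M-1}{s^2}+3\Big).
\end{gather*}
As $N\to\infty$ and then $K\to\infty$, the resulting lower bound for
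$E(\bar u)/E(\psi)$ tends to $M/((M-1)s^{-2}+3)$. This tends to $s^2$ as
$M\to\infty$.\hfill$\Box$

\section{Backward Euler finite difference discretization}\label{s4}

In this section $g_{jl}\ge0$ and $g_{jj}>0$. We use a uniform grid with
mesh size $h$ and $J$ interior nodes in a box, with homogeneous Dirichlet
conditions. Integrals become sums with weight $h^d$, and
$H_j=-\frac12\Delta_h+V_j$, with centered differences and $V_j\ge0$. All
symbols of section \ref{s2}, including $E_g$, now have their discrete
meaning. Relations (\ref{mu})--(\ref{smooth2}) remain valid.

The matrices $H_j$ are symmetric, positive definite and irreducible. They
have nonpositive off-diagonal entries and nonnegative row sums. For any
symmetric $A$ with nonpositive off-diagonal entries and any $w>0$,
\begin{equation}\label{dpicone}
 \ip{\psi}{A\psi}-\ip{\psi^2/w}{Aw}
 =-\frac{h^d}2\sum_{x,y}A_{xy}w_xw_y
 \Big(\frac{\psi_x}{w_x}-\frac{\psi_y}{w_y}\Big)^2\ge0 .
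\end{equation}
For such $A$ the map $\rho\mapsto\ip{\sqrt\rho}{A\sqrt\rho}$ is convex,
since $\sqrt{\rho_x\rho_y}$ is concave.

Let $\Lambda$ be the largest eigenvalue of
$(g_{jl}/\sqrt{g_{jj}g_{ll}})$. It satisfies
$1\le\Lambda\le1+(M-1)\kappa$. By (\ref{R}), for $u,v\in S$,
\begin{equation}\label{descent}
 E(v)-E(u)\le-R(u,v)+\frac\Lambda2\sum_jg_{jj}\|v_j^2-u_j^2\|^2 .
\end{equation}
Also $m_j\mu_j(u)\le2E(u)$, by (\ref{mu}).

\subsection{Estimates for one step}

Given $u\in S_+$ and time steps $k_j>0$, one BEFD step produces
$w\in S_+$ by
\begin{equation}\label{befd}
 \big(I+k_jL_j(u)\big)v_j=u_j,\qquad w_j=c_jv_j,\qquad
 c_j=\frac{\sqrt{m_j}}{\|v_j\|}.
\end{equation}
The matrix is an irreducible nonsingular M-matrix, so $w>0$. Put
\[
 Q_j=\ip{u_j}{L_j(u)u_j}-\ip{w_j}{L_j(u)w_j},
\]
so that $R(u,w)=\sum_jQ_j$.

\begin{lemma}\label{lstep}
Omit the index $j$, and write $g=g_{jj}$ and $L=L_j(u)$. Then
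$1\le c\le1+k\mu(u)$, and
\begin{gather}
 Q\ge g\|u(u-w)\|^2+\frac{1+c}{k}\|u-w\|^2,\label{Q}\\
 \max_xw_x\le\max_x\frac{c\,u_x}{1+kgu_x^2},\label{maxp}\\
 g\|w^2-u^2\|^2\le\Big(1+\frac c4\Big)Q.\label{quad}
\end{gather}
If $u>0$ and $\|\psi\|^2=m$, then also
\begin{equation}\label{dent}
 c\,\ip{\psi^2}{\ln(w/u)}\ge k\big(\ip{w}{Lw}-\ip{\psi}{L\psi}\big).
\end{equation}
\end{lemma}

\begin{pf}
Let $A=I+kL$, so that $Aw=cu$. From $\|A^{-1}\|\le1$ we get $c\ge1$. The
upper bound for $c$ follows from
$m^2\le\ip{u}{Au}\ip{u}{A^{-1}u}\le m(1+k\mu)\sqrt m\,\|v\|$.

Let $y=u-w$. Since $\|u\|=\|w\|$, we have $2\ip{y}{u}=\|y\|^2$, and so
\[
 kQ=\ip{y}{Ay}+2\ip{y}{Aw}=\ip{y}{Ay}+c\|y\|^2 .
\]
As $L\ge gu^2$, this gives (\ref{Q}).

At a node $x$ where $w$ is largest, $(Hw)_x\ge0$. Hence
$(1+kgu_x^2)w_x\le cu_x$, which gives (\ref{maxp}). In particular
$gw^2\le c^2/(4k)$ at every node. Therefore
\[
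 g(u+w)^2\le\Big(1+\frac c4\Big)\Big(gu^2+\frac4c\,gw^2\Big)
 \le\Big(1+\frac c4\Big)\Big(gu^2+\frac ck\Big).
\]
Multiplying by $y^2$, summing and using (\ref{Q}) gives (\ref{quad}).

Finally, $\ln(w/u)\ge1-u/w$ and (\ref{dpicone}) yield
$c\ip{\psi^2}{\ln(w/u)}\ge cm-\ip{\psi}{A\psi}$. Since
$cm\ge c\ip{w}{u}=\ip{w}{Aw}$ and $\|w\|=\|\psi\|$, (\ref{dent}) follows.
\end{pf}

\subsection{Energy diminishing and energy bound in the nonlinear case}

The scheme of \cite{Bao} is (\ref{befd}) with $u=u^n$, all $k_j=k$, and
$u^{n+1}=w$.

\begin{theorem}\label{tbefd}
Let $u^0\in S$ be positive, and suppose that
\[
 0<k\le\frac1{2\Lambda\Gamma},\qquad
 \Gamma=\max_j\max\Big\{g_{jj}\|u_j^0\|_\infty^2,\ \frac{2E(u^0)}{m_j}\Big\}.
\]
Then the BEFD scheme is energy diminishing. Every accumulation point of
$(u^n)$ is a positive stationary state satisfying (\ref{stat}), so that
$\lim_nE(u^n)\le\kappa^2E_g$. With $\theta=1+k\Gamma$, for all
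$\psi\in S_+$ and $n\ge1$,
\begin{equation}\label{befdrate}
 E(u^n)\le\theta\El(\psi)+\theta^2\kappa^2\Ei(\psi)
 +\frac{\theta D(\psi|u^0)}{nk}+\frac{2E(u^0)}n .
\end{equation}
\end{theorem}

\begin{pf}
Assume inductively that $u=u^n$ satisfies $E(u)\le E(u^0)$ and
$g_{jj}u_j^2\le\Gamma$ for all $j$. Then $\mu_j(u)\le\Gamma$ and
$c_j\le\theta$. The function $y\mapsto y/(1+kg_{jj}y^2)$ increases as
long as $kg_{jj}y^2\le1$, and $k\Gamma\le1$. So (\ref{maxp}) gives
$g_{jj}w_j^2\le\Gamma$. By (\ref{Q}),
\[
 g_{jj}\|w_j^2-u_j^2\|^2\le4\Gamma\|w_j-u_j\|^2\le2k\Gamma Q_j .
\]
Inserting this into (\ref{descent}) gives
\begin{equation}\label{befddiss}
 E(u^n)-E(u^{n+1})\ge(1-k\Lambda\Gamma)\sum_jQ_j\ge\frac12\sum_jQ_j
 \ge\frac1k\sum_j\|u_j^{n+1}-u_j^n\|^2 ,
\end{equation}
which closes the induction.

It follows that $u^{n+1}-u^n\to0$. The map $u\mapsto w$ is continuous on
the compact set $S_+$, so every accumulation point $\bar u$ is a fixed
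point. It is thus positive and stationary. By (\ref{dpicone}),
$R(\bar u,\psi)\le0$ for all $\psi\in S$, and (\ref{stat}) follows from
(\ref{smooth}).

Write $D^n=D(\psi|u^n)$. Divide (\ref{dent}) by $c_j\in[1,\theta]$, use
$L_j\ge0$, and sum over $j$:
\begin{align*}
 \frac\theta k\,(D^n-D^{n+1})
 &\ge\sum_j\big[\ip{w_j}{L_j(u)w_j}-\theta\ip{\psi_j}{L_j(u)\psi_j}\big]\\
 &=E(u)+\Ei(u)-\sum_jQ_j-\theta\El(\psi)-\theta\ip{\psi^2}{Gu^2}.
\end{align*}
By (\ref{kappa}) and Young's inequality,
$\theta\ip{\psi^2}{Gu^2}\le\Ei(u)+\theta^2\kappa^2\Ei(\psi)$. Together
with (\ref{befddiss}), this gives
\[
 E(u^n)\le\theta\El(\psi)+\theta^2\kappa^2\Ei(\psi)
 +\frac\theta k(D^n-D^{n+1})+2\big(E(u^n)-E(u^{n+1})\big).
\]
Averaging over the first $n$ steps and using monotonicity of the energy
proves (\ref{befdrate}).
\end{pf}

The mesh enters the step condition only through the energy and the
maximum of the initial data.

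\subsection{A relaxed scheme without step restriction}

Both the step condition and the factor $\theta$ disappear if the step is
followed by an explicit relaxation of the densities. Fix weights
$\omega_j>0$ and any sequence $k^n>0$. Apply (\ref{befd}) to $u=u^n$ with
$k_j=\omega_jk^n$, let $\bar c=\max_jc_j$, and set
\begin{equation}\label{relax}
 \sigma^n=\frac4{\Lambda\,\bar c\,(4+\bar c)},\qquad
 \alpha_j=\sigma^nc_j,\qquad
 u_j^{n+1}=\big((1-\alpha_j)u_j^2+\alpha_jw_j^2\big)^{1/2}.
\end{equation}
Since $0<\alpha_j<1$, the masses and positivity are preserved. No further
linear system has to be solved. The factor $c_j$ in $\alpha_j$ matches
the one in (\ref{dent}), and this is what makes the entropies telescope
without loss.

\begin{theorem}\label{trelax}
Let $u^0\in S$ be positive. The scheme (\ref{befd}), (\ref{relax}) is
energy diminishing for all $\omega_j>0$ and $k^n>0$. Moreover:

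\noindent(i) Let $\omega_j=1$ and $k^n=k$, with any $k>0$, and put
$c_*=1+2kE(u^0)/\min_jm_j$. Then for all $\psi\in S_+$ and $n\ge1$,
\[
 E(u^n)\le E_\kappa(\psi)+\frac{\Lambda c_*(4+c_*)}{4nk}
 \big(D(\psi|u^0)+2kE(u^0)\big).
\]
(ii) Let $\omega_j=m_j$ and $k^n=1/(2E(u^n))$, and let each $u_j^0$ be
constant on the interior nodes. Then for all $n\ge1$,
\begin{equation}\label{count}
 \Big(1-\frac{n_*}n\Big)E(u^n)\le\kappa^2E_g,\qquad
 n_*=3\Lambda\Big(M\ln J+2\ln\frac{E(u^0)}{E_g}\Big).
\end{equation}
In particular $E(u^n)\le(1+\vep)\kappa^2E_g$ once $n\ge(1+1/\vep)\,n_*$.
\end{theorem}

\begin{pf}
Write $E^n=E(u^n)$. Convexity in the density gives
$R(u^n,u^{n+1})\ge\sum_j\alpha_jQ_j$. The density increment is
$\alpha_j(w_j^2-u_j^2)$, and $\Lambda\alpha_j(1+c_j/4)\le1$. Hence
(\ref{descent}) and (\ref{quad}) give
\begin{equation}\label{relaxdiss}
 E^n-E^{n+1}\ge\frac12\sum_j\alpha_jQ_j\ge\frac{\sigma^n}2\sum_jQ_j\ge0 .
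\end{equation}

Let $D_\omega^n=\sum_jD_j(\psi|u^n)/\omega_j$ and $\tau^n=\sigma^nk^n$.
By concavity of the logarithm,
$\ln(u_j^{n+1}/u_j)\ge\alpha_j\ln(w_j/u_j)$. Applying (\ref{dent}), and
then (\ref{smooth2}) and (\ref{relaxdiss}), we obtain
\[
 D_\omega^n-D_\omega^{n+1}\ge\tau^n\Big(R(u^n,\psi)-\sum_jQ_j\Big)
 \ge\tau^n\big(E^n-E_\kappa(\psi)\big)-2k^n(E^n-E^{n+1}).
\]
Summation gives
\begin{equation}\label{sum}
 \sum_{i<n}\tau^i\big(E^i-E_\kappa(\psi)\big)
 \le D_\omega^0+2\sum_{i<n}k^i(E^i-E^{i+1}).
\end{equation}
We may assume $E^n>E_\kappa(\psi)$, with $\psi=u_g$ in case (ii), since
otherwise there is nothing to prove. All terms on the left of (\ref{sum})
are then positive.

In case (i), Lemma \ref{lstep} gives $\bar c\le c_*$ at every step. So
$\tau^i\ge4k/(\Lambda c_*(4+c_*))$, and the claim follows from
(\ref{sum}) and $E^i\ge E^n$.

In case (ii) we have $k_j\mu_j(u^i)\le1$. So $\bar c\le2$ and
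$\tau^i\ge1/(6\Lambda E^i)$. Next, $\psi_j^2\le m_j/h^d=J(u_j^0)^2$ at
every node, which gives $D_\omega^0\le\frac M2\ln J$. Finally,
$2k^i(E^i-E^{i+1})=1-E^{i+1}/E^i\le\ln(E^i/E^{i+1})$. Thus (\ref{sum})
implies
\[
 \frac n{6\Lambda}\Big(1-\frac{E_\kappa(u_g)}{E^n}\Big)
 \le\frac M2\ln J+\ln\frac{E^0}{E_g},
\]
and (\ref{count}) follows.
\end{pf}

\begin{remark}\rm
On a given grid, $n_*$ is bounded independently of the total particle
number, that is, under $G\to NG$. Indeed, for $m=(m_1,\dots,m_M)^T$,
(\ref{kappa}) gives
\[
 |m|_G^2\le\kappa\Big(h^d\sum_x|u_g^2(x)|_G\Big)^2\le2\kappa Jh^d\,\Ei(u_g).
\]
For constant data, $\Ei(u^0)=|m|_G^2/(2Jh^d)\le\kappa\Ei(u_g)$. Hence
\[
 \frac{E(u^0)}{E_g}\le\max\Big\{\kappa,\ \frac{\El(u^0)}{\min_S\El}\Big\}.
\]
The mesh and the traps enter $n_*$ only through logarithms, and no
spectral gap appears.
\end{remark}

\section{Conclusions}\label{s5}

We have strengthened the energy diminishing property of the NGF for
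multi-component BEC to a quantitative comparison with the ground state
energy. One constant $\kappa$, computed from the interaction matrix,
governs both miscible and immiscible mixtures. The flow reaches the level
$\kappa^2E_g$ up to an error $O(1/t)$ whenever the initial relative
entropy is finite. For harmonic traps and Gaussian data this error,
relative to $E_g$, depends only on the smallest trap frequency. The BEFD
scheme has the same limiting bound for small steps, and its relaxed
version has it, with a rate, for all steps.

Every nonnegative stationary state $u$ also gives the computable
enclosure
\[
 E(u)-(\kappa^2-1)\Ei(u)\le E_g\le E(u),
\]
whose constant is optimal for each $G$ and each choice of masses. The
ratio $\kappa^2$ is optimal as a function of $\kappa$. Our example for
the ratio uses many components, and we have not determined the best ratio
for a fixed $M$ or within the class of harmonic traps.

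\end{document}
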